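\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\def\bT{\breve{T}}
\def\TT{\breve{\mathbf{T}}}
\def\RR{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cW{\mathcal{W}}
\def\w{\omega}
\def\k{\kappa}

\begin{document}

\title{Excess uncertainty, sharp kernel decay\\ and sparse recovery for wavelet transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levie and Sochen bounded the decay of the reproducing kernel of a generalized wavelet transform by the variances of its window, and argued that windows of least uncertainty give the sparsest representations. We prove sharp forms of both statements. The governing quantity is the excess $\delta$ of the uncertainty over its minimum. For a class of transforms containing the short time Fourier, 1D wavelet and Shearlet transforms, the minimum is attained, and the best uniform constant in the decay of the kernel is exactly $\sqrt{\delta}$. For the 1D wavelet transform, the number of $R$-separated spikes that greedy pursuit is guaranteed to identify is $(1+o(1))R^2/\delta$. For the minimizer, which is unique, this number is unlimited once $R$ is large.
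\end{abstract}

\section{Introduction}

This paper concerns the transforms
\[V_f[s](g)=\ip{s}{\pi(g)f},\]
where $\pi$ is a square integrable representation of a group $G$ in a Hilbert space $\cH$, $s$ is a signal, and $f$ is a window. The standard examples are the short time Fourier transform (STFT), the 1D wavelet transform and the Shearlet transform. Up to normalization, the ambiguity function $V_f[f]$ is the reproducing kernel of the range of $V_f$. The transform of a sparse signal $\sum_j c_j\pi(g_j)f$ is a sum of translates of this kernel, so its decay decides whether the points $g_j$ can be read off.

Levie and Sochen \cite{LS} attach to each window a global uncertainty $S(f)$, built from the variances of canonical observables, and bound the decay of $V_f[f]$ by these variances. We determine how much decay, and how much sparsity, a bound on $S(f)$ guarantees. Let $S_*$ be the infimum of $S$, and let $E_\delta(g)$ be the supremum of $\abs{V_f[f](g)}$ over centered unit windows with $S(f)\le S_*+\delta$. In Section \ref{sec:frame} we show that the infimum is attained. In Section \ref{sec:decay} we prove, for an explicit gauge $\rho$ on phase space, that
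\begin{equation}\label{eq:intro}
\limsup_{g\to\infty}\rho(g)E_\delta(g)=\sqrt{\delta}
\end{equation}
(Theorem \ref{thm:main}). This requires a condition on the group which the three examples satisfy. Without it we determine the constant up to a factor $\sqrt2$. For the STFT and the 1D wavelet transform we find the exact asymptotics of $E_\delta$ in every direction. For the Shearlet transform we show that the upper limit in \eqref{eq:intro} is not a limit.

In Section \ref{sec:sparse} we turn to sparsity, for the 1D wavelet transform. Adding up pointwise bounds shows only that greedy pursuit identifies about $R$ spikes at mutual distance $R$. The true threshold is $(1+o(1))R^2/\delta$ (Theorem \ref{thm:sparse}). We do not determine the corresponding threshold for Shearlets.

\subsection{Motivation for measuring the excess uncertainty}

The decay estimate of \cite[Section 4.3]{LS} treats one physical quantity at a time. If $\sigma$ and $\sigma'$ are the standard deviations of $f$ and $\pi(g)f$ in a direction $w$, it reads
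\begin{equation}\label{eq:old}
\abs{V_f[f](g)}\le\frac{2(\sigma+\sigma')}{\abs{w\cdot g}}+\frac{4\sigma\sigma'}{\abs{w\cdot g}^2},
\end{equation}
and it comes from Chebyshev's inequality. Nishiyama's tight bound for the Hellinger distance \cite{Ni}, applied to the two spectral measures, lowers the right hand side to $(\sigma+\sigma')\big((\sigma+\sigma')^2+\abs{w\cdot g}^2\big)^{-1/2}$. This cannot be improved for an arbitrary pair of distributions. However, it does not use the fact that both come from one window, or that the variances of different quantities compete. Neither bound singles out the minimizer, whose variances are positive.

Levie, Avraham and Sochen \cite{LAS} regard \eqref{eq:old} as loose, and instead minimize the variance of the kernel itself for the 1D wavelet transform. Halvdansson, Olsen, Sochen and Levie \cite{HOSL} prove that minimizers exist for that transform, for both functionals. We know of no earlier general existence theorem, no uniqueness theorem for wavelets or Shearlets, and no sharp relation between $S$ and either decay or recovery.

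Several of our tools are borrowed. The splitting of a sequence into a limit and an escaping part is the usual one in concentration compactness \cite{Li}. The Hilbert--Schmidt bound of Section \ref{sec:frame} is modeled on the classical one for operators $a(x)b(-i\nabla)$ \cite[Chapter 4]{Si}. The passage from sums of correlations to the success of a greedy algorithm is due to Tropp \cite{Tr}.

\subsection{Heuristic derivation of the constants}

The following picture is not used in the proofs. Let $f_0$ be a minimizer. Adding to it a distant copy $\epsilon\pi(g)f_0$ raises the uncertainty by about $\epsilon^2\abs g^2$, and creates a peak of height $\epsilon$ in the kernel. An excess $\delta$ therefore pays for a peak of height $\sqrt\delta/\abs g$. At fine scales the wavelet phase space has room for very many separated points at distance $R$ from the origin. Sharing $\delta$ among $N$ of them gives peaks of total height $\sqrt{\delta N}/R$. These add up to a false spike when $N>R^2/\delta$. Most of our work is to show that no window does worse.

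\section{The localization framework and its minimizers}\label{sec:frame}

\subsection{Definition of the framework}

We use the semi-direct product wavelet transforms of \cite[Section 3]{LS}, with the center removed. We restrict to physical quantities that are real, apart from a finite group of reflections.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $G=N_1\rtimes(N_2\rtimes\cdots(N_M\rtimes F))$, where $N_m=\RR^{K_m}$ and $F$ is finite. For $g=(g_1,\ldots,g_M,\varepsilon)$ we put $h_m=(g_{m+1},\ldots,g_M,\varepsilon)$. The matrix of conjugation by $h_m$ on $N_m$ is $A_m(h_m)$.
\item $\pi$ is a strongly continuous, irreducible, square integrable unitary representation of $G$, possibly projective, in a separable space $\cH$.
\item For each $m$, $\TT_m$ is a $K_m$-tuple of commuting self-adjoint operators such that, for bounded Borel functions $\phi$,
\[\pi(g)^*\phi(\TT_m)\pi(g)=\phi\big(g_m+A_m(h_m)\TT_m\big).\]
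\item The windows form a nonzero linear subspace $\cW$ of the common domain $\cD$ of these operators. It is invariant under $\pi(G_0)$, where $G_0$ is the subgroup on which $\varepsilon$ is trivial.
\end{enumerate}
\end{assumption}

The choice of $\cW$ can express admissibility or a restriction on the frequency support. We identify $G_0$ with $\RR^n$, $n=\sum K_m$, and put $A(g)=\bigoplus_mA_m(h_m)$. The product in $G_0$ is then $g\bullet x=g+A(g)x$. All the observables together form an operator $\TT:\cD\to\cH^n$, with
\begin{equation}\label{eq:ccr}
\TT\pi(g)f=\pi(g)\big(g+A(g)\TT\big)f,\qquad g\in G_0.
\end{equation}
The space $\cD$ is a Hilbert space with $\norm f_\cD^2=\norm f^2+\|\TT f\|^2$. It is invariant under $\pi(G)$, hence dense in $\cH$. We denote by $\overline\cW$ the closure of $\cW$ in $\cD$.

A unit vector $f\in\cD$ has expected value $e_f=\langle\TT f,f\rangle\in\RR^n$, and is \textbf{centered} if $e_f=0$. By \eqref{eq:ccr}, $\pi(e_f)^*f$ is centered. The \textbf{global uncertainty} of \cite{LS} is
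\[S(f)=\|\TT\pi(e_f)^*f\|^2=\|A(e_f)^{-1}(\TT-e_f)f\|^2 .\]
It is constant on orbits of $G_0$, and continuous on unit vectors in the norm of $\cD$. Other positive definite weights reduce to this case by a linear change of coordinates in each $N_m$.

\begin{definition}
Let $S_*$ be the infimum of $S$ over the unit vectors of $\cW$. For $\delta\ge0$, let $\Sigma_\delta$ be the set of centered unit $f\in\cW$ with $S(f)\le S_*+\delta$. For $g\in G_0$ put
\[E_\delta(g)=\sup_{f\in\Sigma_\delta}\abs{V_f[f](g)},\qquad
\rho(g)^2=g^T\big(I+A(g)A(g)^T\big)^{-1}g,\]
where an empty supremum is $0$.
\end{definition}

A least squares computation gives
\begin{equation}\label{eq:rho}
\rho(g)^2=\min_{x\in G_0}\big(\abs x^2+\abs{g\bullet x}^2\big).
\end{equation}
Hence $\rho(g^{-1})=\rho(g)$, and $\rho(g)\to\infty$ as $g\to\infty$. We write $X\lesssim Y$ for $X\le CY$ with a constant $C$.

\subsection{Existence of uncertainty minimizers}

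We use the Duflo--Moore theorem \cite{DM}, which covers projective representations through the central extension by the circle. It provides an injective positive self-adjoint operator $Q$ and a continuous homomorphism $\ell:G\to\RR$ such that
\begin{equation}\label{eq:DM}
\int_G\abs{\ip s{\pi(g)h}}^2dg=\norm s^2\norm{Qh}^2,\qquad \pi(g)^*Q\pi(g)=e^{\ell(g)}Q .
\end{equation}
Here $dg$ is left Haar measure. For $s\ne0$, the integral is finite exactly when $h$ is in the domain of $Q$.

\begin{proposition}\label{prop:compact}
The embedding $\cD\subset\cH$ is compact.
\end{proposition}

\begin{proof}
Let $B_m\subset N_m$ be the ball of radius $r$ about $0$. Put $P_m=1_{B_m}(\TT_m)$ and $X=P_1\cdots P_M$. By Chebyshev's inequality, $\norm{f-Xf}\le M/r$ whenever $\norm f_\cD\le1$.

We first show that $QX^*$ is Hilbert--Schmidt. The projection $P_m(g)=\pi(g)P_m\pi(g)^*$ is the spectral projection of $\TT_m$ on $g_m+A_m(h_m)B_m$. It depends only on $g_m$ and $h_m$, and by Fubini's theorem
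\[\int_{N_m}\norm{P_m(g)u}^2\frac{dg_m}{\abs{\det A_m(h_m)}}=\abs{B_m}\norm u^2 .\]
Left Haar measure is $\prod_m\abs{\det A_m(h_m)}^{-1}dg_m$ times the uniform probability on $F$. Integrating in the order $g_1,g_2,\ldots$, we get for a unit vector $s$
\[\int_G\norm{X\pi(g)^*s}^2dg=\int_G\norm{P_1(g)\cdots P_M(g)s}^2dg=\prod_m\abs{B_m}.\]
By \eqref{eq:DM}, the left hand side is $\sum_j\norm{QX^*e_j}^2$ for any orthonormal basis $(e_j)$. It follows that $X\Pi_\eta$ is compact for each $\eta>0$, where $\Pi_\eta=1_{[\eta,\infty)}(Q)$.

Next we show that $\norm{f-\Pi_\eta f}\to0$ as $\eta\to0$, uniformly for $\norm f_\cD\le1$. Write $\ell(g)=\sum_m\ell_m\cdot g_m$. Since $\ell$ is invariant under conjugation, $A_m(h_m)^T\ell_m=\ell_m$. So $Y(\tau)=\prod_me^{i\tau\ell_m\cdot\TT_m}$ satisfies $\pi(g)^*Y(\tau)\pi(g)=e^{i\tau\ell(g)}Y(\tau)$, as does $Q^{i\tau}$. By Schur's lemma, $Q^{i\tau}=c(\tau)Y(\tau)$ for a continuous scalar function $c$ with $c(0)=1$. Thus
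\[\norm{Q^{i\tau}f-f}\le\abs{c(\tau)-1}+\abs\tau\sum_m\abs{\ell_m}.\]
If $\nu$ is the spectral measure of $\ln Q$ in $f$, then
\[\nu\{\abs\lambda\ge2/\tau_0\}\le2\int\Big(1-\frac{\sin\tau_0\lambda}{\tau_0\lambda}\Big)d\nu(\lambda)=\frac1{\tau_0}\int_0^{\tau_0}\norm{Q^{i\tau}f-f}^2d\tau ,\]
which tends to $0$ uniformly as $\tau_0\to0$.

Finally, $\norm{f-X\Pi_\eta f}\le M/r+\norm{f-\Pi_\eta f}$. So the embedding is a norm limit of compact operators.
\end{proof}

\begin{lemma}\label{lem:split}
Every sequence in $\Sigma_\delta$ has a subsequence $f_k=f+r_k$, where $f\in\overline\cW$ is a centered unit vector, $\norm{r_k}\to0$, and
\[S(f)\ge S_*,\qquad S(f_k)=S(f)+\|\TT r_k\|^2+o(1).\]
In particular, $\limsup\|\TT r_k\|^2\le\delta$.
\end{lemma}

\begin{proof}
Take a subsequence converging weakly in $\cD$ to some $f\in\overline\cW$. By Proposition \ref{prop:compact} it converges in $\cH$, so $f$ is a centered unit vector. The continuity of $S$ gives $S(f)\ge S_*$. The expansion holds because $\TT r_k\to0$ weakly.
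\end{proof}

\begin{theorem}\label{thm:exist}
Under Assumption \ref{ass}, some centered unit vector $f_0\in\overline\cW$ has $S(f_0)=S_*$, and $S_*>0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:split} to a centered minimizing sequence. If $S_*=0$, then $\TT_1f_0=0$, and the vectors $\pi(g)f_0$, $g\in N_1$, are mutually orthogonal. This contradicts strong continuity.
\end{proof}

The theorem does not say that $f_0$ is admissible. In the examples below it is.

\section{Sharp decay of ambiguity functions}\label{sec:decay}

\subsection{A commutation identity}

Let $g\in G_0$ and $A=A(g)$, and let $U$ be $\pi(g)$ times any constant of modulus one. By \eqref{eq:ccr} and the symmetry of $\TT$, for $u,v\in\cD$ and $w\in\RR^n$,
\begin{equation}\label{eq:id}
(w\cdot g)\ip u{Uv}=\langle(w\cdot\TT)u,Uv\rangle-\langle U^*u,(A^Tw\cdot\TT)v\rangle .
\end{equation}
For $g\ne0$, the choice $w=(I+AA^T)^{-1}g/\rho(g)$ gives
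\begin{equation}\label{eq:w}
w\cdot g=\rho(g),\qquad\abs w^2+|A^Tw|^2=1.
\end{equation}
Therefore
\begin{equation}\label{eq:bil}
\rho(g)\abs{\ip u{\pi(g)v}}\le\|\TT u\|\norm v+\norm u\|\TT v\|.
\end{equation}

\begin{remark}
If $u=v=f$ is a centered unit vector, the components of $\TT f$ are orthogonal to $f$. With $V=\abs{V_f[f](g)}$, \eqref{eq:id} then gives
\[\abs{w\cdot g}V\le\big(\|(w\cdot\TT)f\|+\|(A^Tw\cdot\TT)f\|\big)\sqrt{1-V^2}.\]
For $w$ in a single $N_m$ this is the bound obtained from \cite{Ni}. With \eqref{eq:w} it yields $V^2\le2S(f)/(2S(f)+\rho(g)^2)$ on all of $G_0$.
\end{remark}

\begin{lemma}\label{lem:vanish}
Let $g_k\to\infty$. If $u_k$ and $v_k$ converge in $\cH$, then $\ip{u_k}{\pi(g_k)v_k}\to0$. If they converge in $\cD$, then $\rho(g_k)\ip{u_k}{\pi(g_k)v_k}\to0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:bil} and the density of $\cD$. For the second, apply the first to the right hand side of \eqref{eq:id}, with $w$ as in \eqref{eq:w}.
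\end{proof}

Thus $\rho V_f[f]\to0$ for each fixed window. The question is what holds uniformly on $\Sigma_\delta$. For lower bounds we need to perturb a window and keep it centered.

\begin{lemma}\label{lem:pert}
Let $u\in\cW$ be a centered unit vector. Let $p_k\in\cW$ satisfy $\norm{p_k}\to0$ and $\|\TT p_k\|\to\gamma$, where $S(u)+\gamma^2<S_*+\delta$. Then there are $x_k\to0$ in $G_0$ and $c_k\to1$ such that $c_k(\pi(x_k)u+p_k)\in\Sigma_\delta$ for large $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:ccr}, the map $x\mapsto\pi(x)u$ is continuous into $\cD$, and for $\abs x\le1$
\[\Psi_k(x):=\langle\TT(\pi(x)u+p_k),\pi(x)u+p_k\rangle=x+O(\norm{p_k}).\]
Brouwer's theorem, applied to $x-\Psi_k(x)$, gives a zero $x_k=O(\norm{p_k})$ of $\Psi_k$. Let $c_k$ normalize the resulting vector. Since $\TT p_k\to0$ weakly, its uncertainty tends to $S(u)+\gamma^2$.
\end{proof}

\subsection{The best constant}

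\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, for every $\delta\ge0$,
\[\sqrt\delta\ \le\ \limsup_{g\to\infty}\rho(g)E_\delta(g)\ \le\ \sqrt{2\delta}.\]
If $-1$ is not an eigenvalue of any $A(g)$, $g\in G_0$, then the upper limit equals $\sqrt\delta$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $g_k\to\infty$, and let $f_k=f+r_k$ be as in Lemma \ref{lem:split}. Choose the phase of $U=U_k$ so that $\ip{f_k}{Uf_k}\ge0$, and take $w=w_k$ as in \eqref{eq:w}. The real part of \eqref{eq:id} is
\[\rho(g_k)\abs{V_{f_k}[f_k](g_k)}={\rm Re}\langle\TT f_k,\xi_k\rangle_{\cH^n},\qquad
\xi_k=w\otimes Uf_k-A^Tw\otimes U^*f_k .\]
By Lemma \ref{lem:vanish}, $\xi_k\to0$ weakly. So $\TT f_k$ may be replaced by $\TT r_k$, and the expression is at most $\sqrt\delta\norm{\xi_k}+o(1)$. Moreover,
\[\norm{\xi_k}^2=1-2(w\cdot A^Tw)\,{\rm Re}\ip{U^2f_k}{f_k}\le2,\]
and $\norm{\xi_k}\to1$ if $g_k\bullet g_k\to\infty$.

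The $m$-th coordinate of $g\bullet g$ is $(I+A_m(h_m))g_m$. If $-1$ is never an eigenvalue, a bound on $g\bullet g$ bounds $g_M$, then $g_{M-1}$, and so on. In that case $g_k\bullet g_k\to\infty$.

\emph{Lower bound.} Let $0<\gamma^2<\delta$, and fix a centered unit $u\in\cW$ with $S(u)+\gamma^2<S_*+\delta$. Let $g$ run through a sequence with $g\to\infty$ and $g\bullet g\to\infty$. Put $U=\pi(g)$ and
\[p=\alpha Uu+\beta U^*u,\qquad\alpha,\beta\ge0,\qquad\alpha+\beta=O(1/\rho(g)).\]
Suppose that $\|\TT p\|\to\gamma$, and let $c(u'+p)\in\Sigma_\delta$ be given by Lemma \ref{lem:pert}. Then $u'\to u$ in $\cD$, so $\ip{u'}{Uu'}=o(1/\rho)$ by Lemma \ref{lem:vanish}. Also $\ip p{Up}=O(\rho^{-2})$, and
\[\ip p{Uu'}+\ip{u'}{Up}=(\alpha+\beta)\big(1+\ip u{U^2u}\big)+o(1/\rho)=\alpha+\beta+o(1/\rho).\]
Hence
\begin{equation}\label{eq:low}
E_\delta(g)\ge\alpha+\beta-o(1/\rho(g)).
\end{equation}
Assume now that $A(g)$ and $A(g)^{-1}$ stay bounded, so that $\rho(g)$, $\abs g$ and $|g^{-1}|$ are comparable. By \eqref{eq:ccr} and Lemma \ref{lem:vanish}, $\|\TT p\|^2=\alpha^2\abs g^2+\beta^2|g^{-1}|^2+o(1)$. Take
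\[\eta=\big(\abs g^{-2}+|g^{-1}|^{-2}\big)^{1/2},\qquad\alpha=\frac{\gamma}{\eta\abs g^2},\qquad\beta=\frac\gamma{\eta|g^{-1}|^2}.\]
Then $\|\TT p\|\to\gamma$ and $\alpha+\beta=\gamma\eta$. Since $\gamma<\sqrt\delta$ is arbitrary,
\begin{equation}\label{eq:low2}
E_\delta(g)\ge\big(\sqrt\delta-o(1)\big)\big(\abs g^{-2}+|g^{-1}|^{-2}\big)^{1/2}.
\end{equation}
For $g\in N_1$ we have $A(g)=I$, $g\bullet g=2g$ and $\eta=\sqrt2/\abs g=1/\rho(g)$. This completes the proof.
\end{proof}

\subsection{Examples}

For the STFT, $A(g)=I$ for every $g$. So Theorem \ref{thm:main} and \eqref{eq:low2} give $\abs gE_\delta(g)\to\sqrt{2\delta}$ in every direction.

The other two examples use the observables of \cite{LS}, and $F$ is generated by $y\mapsto-y$. For the 1D wavelet transform, $g=(b,t)$, $a=e^t$, and
\[\pi(g)f(y)=a^{-1/2}f\big((y-b)/a\big),\qquad A(g)={\rm diag}(a,1).\]
Here $\bT_1$ is multiplication by $y$, and $\bT_2$ multiplies $\hat f$ by $q(\w)=-\ln\abs\w$. For the Shearlet transform, $g=(b,s,t)$ and
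\[\pi(g)f(y)=e^{-3t/4}f\big(A_1^{-1}(y-b)\big),\qquad A_1=\begin{pmatrix}e^t&se^{t/2}\\0&e^{t/2}\end{pmatrix},\qquad A(g)=A_1\oplus e^{t/2}\oplus1.\]
The observables are the position $y\in\RR^2$ and the Fourier multipliers $q(\w)=(-\w_2/\w_1,-\ln\abs{\w_1})$.

In both cases all eigenvalues of $A(g)$ are positive, so \eqref{eq:intro} holds. Let $\Omega=\{\w_1>0\}$, where $\w_1=\w$ in one dimension. As in \cite{LS,HOSL}, we take for $\cW$ the $f\in\cD$ with $\hat f$ supported in $\overline\Omega$. This is a closed subspace, and $\hat f\in H^1_0(\Omega)$. Hardy's inequality
\begin{equation}\label{eq:hardy}
\|\hat f/\w_1\|\le2\|\partial_1\hat f\|
\end{equation}
shows that all its elements are admissible.

\subsubsection{Uniqueness and stability of the minimizer}

\begin{proposition}\label{prop:unique}
For the 1D wavelet and Shearlet transforms, the centered minimizer $f_0\in\cW$ is unique up to a constant phase, and $\hat f_0$ can be taken positive in $\Omega$. For all $\delta\ge0$, $f\in\Sigma_\delta$ and $g\neq0$,
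\[\norm{f-\ip f{f_0}f_0}_\cD\lesssim\sqrt\delta,\qquad\abs{V_f[f](g)}\le\abs{V_{f_0}[f_0](g)}+\frac{C\sqrt\delta}{\rho(g)},\]
with absolute constants.
\end{proposition}

\begin{proof}
For centered $f$ we have $S(f)=\int|\nabla\hat f|^2+\abs q^2|\hat f|^2$. Replacing $\hat f$ by $|\hat f|$ does not increase the integral, and it keeps $f$ centered, because a real $\hat f$ has mean position zero. So Theorem \ref{thm:exist} gives a minimizer with $\varphi=\hat f_0\ge0$. It minimizes the integral among real functions with $\int\varphi^2=1$ and $\int q\varphi^2=0$. The functions $\varphi$ and $q_j\varphi$ are linearly independent, since no nontrivial combination of $1$ and the $q_j$ vanishes on a set of positive measure. Lagrange multipliers give
\begin{equation}\label{eq:EL}
H\varphi=S_*\varphi,\qquad H=-\Delta+\abs q^2+\mu\cdot q,
\end{equation}
with Dirichlet conditions on $\Omega$, for some real vector $\mu$.

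The operator $H$ is bounded below, and has compact resolvent by Proposition \ref{prop:compact}. If $\psi$ is a real ground state, then so is $\abs\psi$, which is positive in $\Omega$ by the strong maximum principle. Hence no two real ground states are orthogonal, and the lowest eigenvalue is simple. As $\varphi\ge0$ is not orthogonal to a positive function, $\varphi$ is the ground state.

Write $f=cf_0+r$ with $r\perp f_0$. Since $f$ is centered, in the sense of quadratic forms
\[\delta\ge S(f)-S_*=\langle(H-S_*)\hat f,\hat f\rangle=\ip{(H-S_*)\hat r}{\hat r}.\]
The spectral gap gives $\norm r^2\lesssim\delta$. Then $\abs q^2+\mu\cdot q\ge(\abs q^2-\abs\mu^2)/2$ gives $\|\TT r\|^2\lesssim\delta$. Taking $\delta=0$ proves uniqueness. Finally,
\begin{equation}\label{eq:expand}
V_f[f](g)=\abs c^2V_{f_0}[f_0](g)+\ip r{\pi(g)f}+c\ip{f_0}{\pi(g)r}.
\end{equation}
Apply \eqref{eq:bil} to the last two terms, using $\norm r\le\min(1,C\sqrt\delta)$.
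\end{proof}

\subsubsection{The 1D wavelet transform}

Here $\rho(g)^2=b^2/(1+a^2)+t^2/2$. The gauge that is exact in every direction is
\[d(g)=\Big(\frac{b^2}{1+a^2}+t^2\Big)^{1/2}.\]
It satisfies $d(g^{-1})=d(g)$ and $\rho\le d\le\sqrt2\rho$.

\begin{theorem}\label{thm:cwt}
For the 1D wavelet transform and every $\delta\ge0$, $\ \lim_{g\to\infty}d(g)E_\delta(g)=\sqrt\delta$.
\end{theorem}

\begin{proof}
Since $E_\delta(g^{-1})=E_\delta(g)$, we may assume $a\ge1$. Passing to subsequences, either $a$ is bounded or $a\to\infty$. In the first case $d/\rho\to1$, and the claim follows from Theorem \ref{thm:main} and \eqref{eq:low2}.

Let $a\to\infty$, and let $f_k=f+r_k$ be as in Lemma \ref{lem:split}. Use \eqref{eq:id} with $w=(b/(1+a^2),t)/d(g)$. Then $w\cdot g=d(g)$, $\abs{w_1}\le1/a$ and $|A^Tw|\le1$, and
\[d(g)\abs{V_{f_k}[f_k](g)}\le a^{-1}\|\bT_1f_k\|+|\langle\bT_2f_k,Uf_k\rangle|+|\langle U^*f_k,(A^Tw\cdot\TT)f_k\rangle| .\]
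The first term tends to $0$. The third is at most $\sqrt\delta+o(1)$, since $U^*f_k\to0$ weakly. For the second, split the frequency axis at $a^{-1/2}$. Below this point $\bT_2f_k$ has norm $O(ta^{-1/2})$, by \eqref{eq:hardy}. Above it $Uf_k$ has norm $\|1_{\w\ge a^{1/2}}\hat f_k\|\le2\|\bT_2f_k\|/t$. So the second term tends to $0$.

For the lower bound use \eqref{eq:low} with $\alpha=0$ and $\beta=\gamma/d(g)$. This is allowed, because $\|\TT U^*u\|^2=b^2/a^2+t^2+O(1)=(1+o(1))d(g)^2$.
\end{proof}

The kernel of the minimizer decays much faster than $1/d$.

\begin{proposition}\label{prop:f0}
For $a\le1$, $\ \abs{V_{f_0}[f_0](g)}\lesssim a^{3/2}(1+\abs b)^{-3}$. For $a\ge1$, $\ \abs{V_{f_0}[f_0](g)}\lesssim a^{-3/2}(1+\abs b/a)^{-3}$. Moreover, $\bT_2f_0$ is in the domain of $\bT_1$.
\end{proposition}

\begin{proof}
By \eqref{eq:EL}, $\varphi''=P\varphi$, where $P$ is a monic quadratic polynomial in $\ln\w$. As $\varphi$ is bounded, $\varphi''\in L^1(0,1)$. So $\varphi\in C^1[0,1]$ and $\varphi=O(\w)$. For large $\w$ we have $P\ge4$, and the maximum principle gives $\varphi\lesssim e^{-2\w}$. The equation and its derivative now show that $\varphi,\varphi',\varphi''$ are bounded, and that
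\[|\varphi^{(j)}(\w)|\lesssim(1+\ln^2\w)e^{-\w},\qquad0\le j\le3.\]
In particular $\varphi\ln\w\in H^1_0(0,\infty)$, which is the last claim.

For $a\le1$ and $j\le3$, these bounds give $|\partial_\w^j[\varphi(a\w)]|\lesssim a(1+\w)(1+\ln^2\w)$. So $\psi(\w)=\varphi(\w)\varphi(a\w)$ satisfies $\psi(0)=\psi'(0)=0$ and $\norm\psi_1+\abs{\psi''(0+)}+\norm{\psi'''}_1\lesssim a$. Integrate by parts three times in
\[V_{f_0}[f_0](g)=a^{1/2}\int_0^\infty\psi(\w)e^{ib\w}d\w .\]
The case $a\ge1$ follows by passing to $g^{-1}=(-b/a,-t)$.
\end{proof}

\subsubsection{The Shearlet transform}

Here the upper limit in \eqref{eq:intro} is not a limit when $\delta>0$. Let $g=((s^2,0),s,0)$ with $s\ge1$. Taking $x=((0,-s),0,0)$ in \eqref{eq:rho} gives $\rho(g)\le\sqrt3s$. We have $\pi(g)f(y)=f(y')$, where $y_1=s^2+y_1'+sy_2'$ and $y_2=y_2'$. If one of $\abs y$, $\abs{y'}$ is at most $s/4$, the other is at least $s^2/2$. So the plane is covered by the sets $\{\abs y\ge s^2/2\}$, $\{\abs{y'}\ge s^2/2\}$ and $\{\abs y,\abs{y'}>s/4\}$. The Cauchy--Schwarz and Chebyshev inequalities give
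\[E_\delta(g)\le\frac{4\sqrt{S_*+\delta}+16(S_*+\delta)}{s^2},\]
and $\rho(g)E_\delta(g)\to0$ as $s\to\infty$.

\section{Excess uncertainty and sparse recovery}\label{sec:sparse}

In this section $\pi$ is the 1D wavelet representation and $R\ge10$.

\subsection{Separated spikes and greedy selection}

A set $\Gamma\subset G_0$ is \textbf{$R$-separated} if any two of its points satisfy
\[d(g^{-1}\bullet g')^2=\frac{(b-b')^2}{a^2+a'^2}+(t-t')^2\ge R^2 .\]
This property is preserved by left translations.

\begin{definition}
A window $f$ \textbf{resolves $N$ spikes at separation $R$} if the following holds. Whenever $\Gamma$ is $R$-separated, $J\subset\Gamma$ has at most $N$ points, and $s=\sum_{g\in J}c_g\pi(g)f\ne0$, we have
\[\abs{V_f[s](g')}<\max_{g\in J}\abs{V_f[s](g)}\qquad\text{for all }g'\in\Gamma\setminus J.\]
We denote by $N_\delta(R)$ the supremum of the $N$ for which every $f\in\Sigma_\delta$ has this property.
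\end{definition}

For such a window, matching pursuit \cite{MZ} over the dictionary $\pi(\Gamma)f$ never selects a wrong atom, since every residual is again a combination of the atoms in $J$. Orthogonal matching pursuit then recovers $s$ in at most $N$ steps. If the property fails, the first step can already select a wrong atom.

\begin{theorem}\label{thm:sparse}
\begin{enumerate}
\item For every $\delta>0$,
\[\lim_{R\to\infty}\frac{N_\delta(R)}{R^2}=\frac1\delta .\]
\item There are absolute constants $c,R_0>0$ such that, if $0\le\delta\le1$, $R\ge R_0$ and $\delta N\le cR^2$, every $f\in\Sigma_\delta$ resolves $N$ spikes at separation $R$. In particular, $N_0(R)=\infty$ for $R\ge R_0$.
\end{enumerate}
\end{theorem}

The proof is given in Subsection \ref{sub:proof}.

\subsection{Ambiguity functions on separated sets}

Divide an $R$-separated set into layers $\Gamma_m=\{g\in\Gamma: m\le t<m+1\}$, $m\in\mathbb Z$. Two facts follow from the formula for $d$.
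\begin{itemize}
\item[(S1)] The $b$-coordinates of the points of $\Gamma_m$ are at least $Re^m$ apart.
\item[(S2)] If $d(g)\ge L$ and $\abs t\le L/2$, then $\abs b\ge0.8L\max(1,a)$.
\end{itemize}
For $z=(x,\k)\in G_0$ put $\Theta(z)=1+x^2+\k^2+e^{2\k}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:sums}
Let $\Gamma$ be $R$-separated, and let $z\in G_0$.
\begin{enumerate}
\item If $d\ge L\ge R$ on $\Gamma$, then
\[\sum_{g\in\Gamma,\ t\le0}\frac1{\Theta(g^{-1}\bullet z)}+\sum_{g\in\Gamma,\ t>0}\frac1{\Theta(g\bullet z)}\lesssim\frac{\Theta(z)}{RL}.\]
\item If $\#\Gamma\le R^3$, then $\sum_{g\in\Gamma}\big(R+\Theta(g^{-1}\bullet z)\big)^{-1}\lesssim R^{-1/2}$. If also $d\ge R$ and $a\le1/R$ on $\Gamma$, the same sum is $\lesssim\Theta(z)R^{-5/2}$.
\item If $d\ge R$ on $\Gamma$, then $\sum_{g\in\Gamma}\abs{V_{f_0}[f_0](g)}\lesssim R^{-3}$.
\end{enumerate}
\end{lemma}

To use the lemma, we lift signals to the time-scale plane. Fix a real even $\chi\in C_c^\infty(\RR)$ with $\norm\chi_2=1$, and put
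\[\Phi u(x,\k)=[\chi(\bT_2-\k)u](x).\]
Then $\Phi$ is an isometry into $L^2(\RR^2,dx\,d\k)$. It satisfies $\Phi\pi(g)=\lambda(g)\Phi$, where $\lambda(g)$ is the unitary operator $\lambda(g)\Xi(z)=a^{-1/2}\Xi(g^{-1}\bullet z)$. For $u\in\cW$, Plancherel's theorem and $\int\chi\chi'=\int\k\chi^2=0$ give
\begin{gather*}
\int x^2\abs{\Phi u}^2=\|\bT_1u\|^2+\norm{\chi'}_2^2\norm{\hat u/\w}^2,\\
\int\k^2\abs{\Phi u}^2=\|\bT_2u\|^2+C_\chi\norm u^2,\qquad
\int e^{2\k}\abs{\Phi u}^2=C'_\chi\norm{\hat u/\w}^2 .
\end{gather*}
By \eqref{eq:hardy}, with constants depending on $\chi$,
\begin{equation}\label{eq:mom}
\int\Theta\abs{\Phi u}^2\lesssim\norm u_\cD^2,\qquad
\int\abs z^2\abs{\Phi u}^2\le\big(1+4\norm{\chi'}_2^2\big)\|\TT u\|^2+C_\chi\norm u^2 .
\end{equation}

\begin{proposition}\label{prop:l2}
If $\Gamma$ is $R$-separated and $d\ge L\ge R$ on $\Gamma$, then for $u,v\in\cW$
\[\sum_{g\in\Gamma}\abs{\ip u{\pi(g)v}}^2\lesssim\frac{\norm u_\cD^2\norm v_\cD^2}{RL}.\]
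\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $\abs{\ip{\Phi u}{\lambda(g)\Phi v}}^2$ is bounded by each of
\[\int\Theta\abs{\Phi v}^2\int\frac{\abs{\Phi u(z)}^2}{\Theta(g^{-1}\bullet z)}dz,\qquad
\int\Theta\abs{\Phi u}^2\int\frac{\abs{\Phi v(z)}^2}{\Theta(g\bullet z)}dz .\]
Use the first bound for $t\le0$ and the second for $t>0$. Then apply 1 of Lemma \ref{lem:sums} and \eqref{eq:mom}.
\end{proof}

\begin{proposition}\label{prop:l1}
Fix $\delta,\theta>0$. As $R\to\infty$, the following hold uniformly over $f\in\Sigma_\delta$ and $R$-separated sets $J$ with at most $\theta R^2$ points.
\begin{enumerate}
\item The Gram matrix of $\{\pi(g)f\}_{g\in J}$ is $I+O(R^{-1/4})$ in operator norm.
\item If $d\ge R$ on $J$, then $\sum_{g\in J}\abs{V_f[f](g)}\le\sqrt{\theta\delta}+o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=\{\Theta\le R\}$, which lies in $\{\abs z\le\sqrt R\}$. The sets $g\bullet B$, $g\in J$, are disjoint. Indeed, if two of them meet, \eqref{eq:rho} gives $d(g^{-1}\bullet g')^2\le4R<R^2$. Write $\Phi f=\Xi_0+\Xi_1$ with $\Xi_0=1_B\Phi f$. By \eqref{eq:mom},
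\begin{equation}\label{eq:tail}
\int(R+\Theta)\abs{\Xi_1}^2\lesssim1,\qquad\norm{\Xi_0}=1+O(1/R).
\end{equation}

For 1, the functions $\lambda(g)\Xi_0$ are orthogonal. By 2 of Lemma \ref{lem:sums},
\[\Big|\sum_gc_g\lambda(g)\Xi_1(z)\Big|^2\lesssim R^{-1/2}\sum_g\abs{c_g}^2\big(R+\Theta(g^{-1}\bullet z)\big)\abs{\lambda(g)\Xi_1(z)}^2 .\]
Integrating and using \eqref{eq:tail}, we get $\|\sum c_g\pi(g)f\|=(1+O(R^{-1/4}))\norm c_2$.

For 2, we divide $J$ into three parts. The points with $d>R^{5/4}$ contribute $\lesssim(\#J)^{1/2}R^{-9/8}\lesssim R^{-1/8}$, by Proposition \ref{prop:l2}.

Next consider the points with $d\le R^{5/4}$ and $a>1/R$. They lie in layers with $-\ln R-1\le m\le R^{5/4}$. By (S1), layer $m$ contains $\lesssim R^{1/4}\max(1,e^{-m})$ of them. So there are $\lesssim R^{3/2}$ in all, and by Proposition \ref{prop:l2} they contribute $\lesssim R^{3/4}/R$.

The remaining points form a set $J'$ on which $a\le1/R$. By the Cauchy--Schwarz inequality, \eqref{eq:tail} and 2 of Lemma \ref{lem:sums},
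\[\sum_{g\in J'}\abs{\ip{\Phi f}{\lambda(g)\Xi_1}}^2\lesssim\int\abs{\Phi f(z)}^2\sum_{g\in J'}\frac{dz}{R+\Theta(g^{-1}\bullet z)}\lesssim R^{-5/2}.\]
So $\Xi_1$ contributes $O(R^{-1/4})$. Since $a\le1$ and $\abs g\ge d(g)\ge R$, the disjoint sets $g\bullet B$ lie in $Z_R=\{\abs z\ge R-\sqrt R\}$. Hence
\[\sum_{g\in J'}\abs{\ip{\Phi f}{\lambda(g)\Xi_0}}\le\sqrt\theta R\norm{1_{Z_R}\Phi f}.\]
Take any sequences $R_k\to\infty$ and $f_k\in\Sigma_\delta$, and pass to a subsequence $f_k=f_\infty+r_k$ as in Lemma \ref{lem:split}. By \eqref{eq:mom} and dominated convergence,
\[(R_k-\sqrt{R_k})\|1_{Z_{R_k}}\Phi f_k\|\le\big\|1_{Z_{R_k}}\abs z\Phi f_\infty\big\|+\big\|\abs z\Phi r_k\big\|\le\sqrt{\big(1+4\norm{\chi'}_2^2\big)\delta}+o(1).\]
The sum in 2 does not depend on $\chi$, and dilating $\chi$ makes $\norm{\chi'}_2$ as small as we like. This proves 2.
\end{proof}

\subsection{The recovery threshold}\label{sub:proof}

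Let $\tau_y$ denote translation by $y$. We need one more estimate.

\begin{lemma}\label{lem:trans}
If $v$ is in the domain of $\bT_1$ and $L>0$, then
\[\sum_{j\ne0}\abs{\ip v{\tau_{jL}v}}\le\frac{2\pi}L\norm v\|\bT_1v\|+\frac{\pi^2}{L^2}\|\bT_1v\|^2 .\]
\end{lemma}

\begin{proof}
For $\abs y\le L/2$ put $v_j(y)=\abs{v(y+jL)}$ and $\tilde v=\sum_{j\ne0}v_j$. The sum is at most
\[\int\sum_{i\ne j}v_iv_j\le\int(2v_0\tilde v+\tilde v^2).\]
Since $\sum_{j\ne0}(y+jL)^{-2}\le\pi^2/L^2$, the Cauchy--Schwarz inequality gives $\norm{\tilde v}\le\pi\|\bT_1v\|/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
\emph{Part 2.} Let $\Gamma$ be an $R$-separated set of at most $N$ points, with $d\ge R$ on $\Gamma$. By \eqref{eq:expand}, Propositions \ref{prop:unique} and \ref{prop:l2}, and 3 of Lemma \ref{lem:sums},
\[\sum_{g\in\Gamma}\abs{V_f[f](g)}\lesssim R^{-3}+\frac{\sqrt{\delta N}}R .\]
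For suitable $c$ and $R_0$ this sum is less than $1/2$. Then $\abs{V_f[s]}>\norm{(c_g)}_\infty/2$ at a spike with the largest coefficient, and $\abs{V_f[s]}<\norm{(c_g)}_\infty/2$ at every point of the dictionary outside $J$.

\emph{Part 1, lower bound.} Let $\theta\delta<1$ and $\#J\le\theta R^2$. After a left translation, the wrong point $g'$ is the identity, so $d\ge R$ on $J$. Put $v_g=\ip{\pi(g)f}f$ and $y_g=V_f[s](g)$ for $g\in J$. The vector $y$ is the Gram matrix applied to $c=(c_g)$. By 1 of Proposition \ref{prop:l1}, $y\ne0$ and
\[\norm{c-y}_2\lesssim R^{-1/4}\norm y_2\lesssim R^{3/4}\norm y_\infty .\]
Also $\norm v_2\lesssim1/R$ by Proposition \ref{prop:l2}. Thus, by 2 of Proposition \ref{prop:l1},
\[\abs{V_f[s](g')}=\Big|\sum c_gv_g\Big|\le\norm y_\infty\norm v_1+\norm{c-y}_2\norm v_2\le\big(\sqrt{\theta\delta}+o(1)\big)\norm y_\infty .\]
For large $R$ this is less than $\norm y_\infty$.

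\emph{Part 1, upper bound.} Let $\theta\delta>1$, and choose $\gamma>0$ with $1/\theta<\gamma^2<\delta$. Put $N=\lceil\theta R^2\rceil$ and
\[g_j=(2jRe^{-R},-R),\qquad j=1,\ldots,N.\]
These points and the identity form an $R$-separated set. Write
\[s_v=\sum_j\pi(g_j)v=\pi(0,-R)\sum_j\tau_{2jR}v .\]
By Lemma \ref{lem:trans},
\begin{equation}\label{eq:sv}
\norm{s_v}\lesssim\sqrt N\big(\norm v+\|\bT_1v\|\big),\qquad\norm{s_{f_0}}^2=N(1+o(1)).
\end{equation}
Let $p=\epsilon s_{f_0}$ with $\epsilon=\gamma/(R\sqrt N)$, so that $R\norm p\to\gamma$. By \eqref{eq:ccr},
\[\bT_2p=-Rp+\epsilon s_{\bT_2f_0},\qquad\|\bT_1p\|\le\epsilon Ne^{-R}\big(2NR+\|\bT_1f_0\|\big).\]
By \eqref{eq:sv} and Proposition \ref{prop:f0}, $\|\epsilon s_{\bT_2f_0}\|=O(1/R)$. Hence $\|\TT p\|\to\gamma$. Lemma \ref{lem:pert} gives, for large $R$, a window
\[f=c(u+p)\in\Sigma_\delta,\qquad u=\pi(x)f_0,\qquad x\to0,\quad c\to1 .\]
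Consider the signal $s=s_f$. At each true spike, Lemma \ref{lem:trans} gives $\abs{V_f[s](g_j)}\le1+O(1/R)$. At the identity,
\[V_f[s](0)=c^2\big(\ip{s_u}p+\ip{s_u}u+\ip{s_p}u+\ip{s_p}p\big).\]
Each of the last three terms is a combination, with bounded coefficients, of at most $N^3$ values of $V_{f_0}[f_0]$ at points with $\abs t\ge R$. By Proposition \ref{prop:f0} these terms tend to $0$. Since $u\to f_0$ in $\cD$, \eqref{eq:sv} gives
\[\ip{s_u}p=\epsilon\ip{s_u}{s_{f_0}}=\epsilon N(1+o(1))\longrightarrow\gamma\sqrt\theta>1 .\]
So for large $R$ the largest coefficient is at the identity, where there is no spike, and $N_\delta(R)<\lceil\theta R^2\rceil$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{DM} M. Duflo and C. C. Moore. On the regular representation of a nonunimodular locally compact group. \emph{J. Funct. Anal.} 21 (1976), 209--243.
\bibitem{HOSL} S. Halvdansson, J.-F. Olsen, N. Sochen and R. Levie. Existence of uncertainty minimizers for the continuous wavelet transform. arXiv:2108.12018.
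\bibitem{LAS} R. Levie, E. Krimer Avraham and N. Sochen. Wavelet design with optimally localized ambiguity function: a variational approach. arXiv:2104.01654.
\bibitem{LS} R. Levie and N. Sochen. Uncertainty principles and optimally sparse wavelet transforms. arXiv:1707.04863.
\bibitem{Li} P.-L. Lions. The concentration-compactness principle in the calculus of variations. The locally compact case, part 1. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.
\bibitem{MZ} S. Mallat and Z. Zhang. Matching pursuits with time-frequency dictionaries. \emph{IEEE Trans. Signal Process.} 41 (1993), 3397--3415.
\bibitem{Ni} T. Nishiyama. A tight lower bound for the Hellinger distance with given means and variances. arXiv:2010.13548.
\bibitem{Si} B. Simon. \emph{Trace Ideals and Their Applications}, 2nd edition. American Mathematical Society, 2005.
\bibitem{Tr} J. A. Tropp. Greed is good: algorithmic results for sparse approximation. \emph{IEEE Trans. Inform. Theory} 50 (2004), 2231--2242.
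\end{thebibliography}

\appendix

\section{Sums over separated sets}

We prove Lemma \ref{lem:sums}. If real numbers $y_j$ are at least $h$ apart and $Y>0$, comparison with an integral gives
\begin{equation}\label{eq:el}
\sum_j(Y+\abs{y_j})^{-p}\lesssim Y^{-p}+Y^{1-p}/h,\qquad p=2,3.
\end{equation}
Recall that $g^{-1}\bullet z=((x-b)/a,\k-t)$ and $g\bullet z=(b+ax,t+\k)$. On $\Gamma_m$ the numbers $(x-b)/e^m$ are $R$ apart, by (S1). So for $K\ge0$,
\begin{equation}\label{eq:layer}
\sum_{g\in\Gamma_m}\frac1{K+\Theta(g^{-1}\bullet z)}\lesssim\frac1{Y_m^2}+\frac1{RY_m},\qquad Y_m^2=K+1+(\k-m)^2+e^{2(\k-m)}.
\end{equation}

\medskip\noindent\emph{Part 1, the sum over $t\le0$.} Take $K=0$. We have $\sum_mY_m^{-2}\lesssim1$. Also $\sum_{m\le0}Y_m^{-1}\lesssim1+\abs\k$, since the terms with $m\le\k$ decay geometrically and there are at most $\abs\k+1$ others. So the sum is $\lesssim1+\sqrt{\Theta(z)}/R$. This is $\lesssim\Theta(z)/(RL)$ if $\Theta(z)>L^2/100$.

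Otherwise $\abs x,\abs\k\le L/10$. For $t\ge-L/2$, (S2) gives $\abs{x-b}\ge0.7L$. By \eqref{eq:el}, such points of $\Gamma_m$ contribute
\begin{equation}\label{eq:near}
\lesssim\sum\frac{e^{2m}}{(x-b)^2}\lesssim e^{2m}\Big(\frac1{L^2}+\frac1{Re^mL}\Big)\lesssim\frac{e^m}{RL}.
\end{equation}
For $t<-L/2$ we have $\k-m\ge0.4L$. By \eqref{eq:layer}, these points contribute $\lesssim e^{-0.4L}$ in total. Summing \eqref{eq:near} over $m\le0$ gives the claim.

\medskip\noindent\emph{Part 1, the sum over $t>0$.} On $\Gamma_m$, the number $y=b+ax$ is within $e^{m+1}\abs x$ of $b$. By (S1), an interval of length $Re^m$ contains $y$ for $\lesssim1+\abs x/R$ points of the layer. So the layer contributes
\begin{equation}\label{eq:up}
\lesssim\Big(1+\frac{\abs x}R\Big)\Big(\frac1{1+(m+\k)^2+e^{2(m+\k)}}+\frac1{R^2e^{2m}}\Big).
\end{equation}
The sum over $m\ge0$ is $\lesssim1+\sqrt{\Theta(z)}/R$, which again suffices if $\Theta(z)>L^2/100$.

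Otherwise $\abs x,\abs\k\le L/10$. For $t\le L/2$, (S2) gives $\abs y\ge7\abs b/8$ and $\abs b\ge0.8Le^m$. By \eqref{eq:el}, such points of $\Gamma_m$ contribute $\lesssim e^{-2m}/(RL)$. For $t>L/2$ we have $m+\k\ge0.4L-1$, and \eqref{eq:up} gives a total $\lesssim Le^{-0.8L}\lesssim1/(RL)$.

\medskip\noindent\emph{Part 2.} Take $K=R$ in \eqref{eq:layer}. Then $\sum_mY_m^{-2}\lesssim R^{-1/2}$. At most $R^3$ layers are nonempty, and the sum of $1/(RY_m)$ over them is $\lesssim(\ln R)/R$. This proves the first bound, and also the second when $\Theta(z)>R^2/100$.

If $\Theta(z)\le R^2/100$, use the argument leading to \eqref{eq:near}, with $L=R$. Only layers with $e^m\le1/R$ occur, so the sum is $\lesssim R^{-3}+e^{-0.4R}\lesssim R^{-5/2}$.

\medskip\noindent\emph{Part 3.} Combine Proposition \ref{prop:f0} with (S1), (S2) and \eqref{eq:el} for $p=3$. The points of $\Gamma_m$ with $\abs t\le R/2$ contribute $\lesssim e^{-\abs m/2}R^{-3}$. Those with $\abs t>R/2$ contribute $\lesssim e^{-\abs m/2}$, and occur only when $\abs m\ge R/2-1$. The total is $\lesssim R^{-3}+e^{-R/4}\lesssim R^{-3}$. \qed

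\end{document}
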